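\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Exp}{\mathop{\mathbf E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\W}{\mathbf W}

\begin{document}
\title{Optimal Robustness of Plane Tests for Products of Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the robust testing of $C^m$, the $m$-wise tensor product of an arbitrary linear code $C$ of relative distance $\delta<1$. Ben-Sasson and Sudan proved that reading a random axis-parallel hyperplane is a robust test when $\delta^m$ is close to one. We analyze the test that reads a random axis-parallel flat of any dimension $k\ge2$, with no assumption on $\delta$, and we construct codes that show the limits of this test.

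For two-dimensional planes, the worst-case robustness is $\Theta(\delta^{m-1})$ when $\delta$ is bounded away from one, with constants independent of $m$. It is $\Theta(1/m^2)$ when $\delta^m=\Omega(1)$. For $k$-dimensional flats the corresponding answers are $\Theta_k(\delta^{m-\lfloor k/2\rfloor})$ and $\Theta(k^2/m^2)$. We also show that the worst-case robustness is bounded below by a constant if and only if both $k/m$ and $\delta^m$ are.
\end{abstract}

\section{Introduction}

A local test for an error-correcting code is {\em robust} if, on a word that is far from the code, the part of the word read by the test is on average far from anything the test would accept. Robust tests can be composed with one another, and this makes them a basic tool for building locally testable codes. Ben-Sasson and Sudan~\cite{BS} introduced the notion for codes and showed that tensor products supply generic examples. Their main theorem \cite[Theorem~2.6]{BS} concerns a code $C$ of length $n$ and distance $d$ with $((d-1)/n)^m\ge 7/8$, where $m\ge3$. It says that testing $C^m$ on a random axis-parallel hyperplane is $2^{-16}$-robust. By composition they obtained, for $m$ a power of two and under a similar hypothesis, a test of robustness $m^{-32}$ that reads only a two-dimensional plane.

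Later work removed the hypothesis on the relative distance $\delta=d/n$. Viderman~\cite{Vid} proved robustness $\delta^m/(2m^2)$ for hyperplanes, and Chiesa, Manohar and Shinkar~\cite{CMS} improved this to $\delta^m/12$. Applications such as \cite{KMRS,FRW} use planes, which are far smaller than hyperplanes. The known analyses of the plane test compose hyperplane tests and lose at each level of the recursion. They give bounds of the form $\delta^{cm}/\poly(m)$ \cite{Vid}, and we know of none with $c<2$. Planes cannot be replaced by lines, as Valiant showed~\cite{Val} (see also \cite{CR,GM}).

In this paper we ask how robust the plane test really is, and we ask the same for flats of every dimension $k$ between planes and hyperplanes. We give an analysis that does not use composition (Theorem~\ref{thm:lower}), and constructions of codes on which the tests do badly (Theorem~\ref{thm:upper}). For planes the two sides match up to a constant factor in two ranges. When $\delta$ is bounded away from one, the answer is $\delta^{m-1}$. So, up to a constant, planes already achieve the bound of \cite{CMS} for hyperplanes. In the range considered by Ben-Sasson and Sudan the answer is $1/m^2$. The constructions also show that a hypothesis like theirs, $\delta^m=\Omega(1)$, is necessary for constant worst-case robustness.

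\paragraph{Organization.}
Section~\ref{sec:define} sets up the notation and states the results. Section~\ref{sec:lower} analyzes the tester. Section~\ref{sec:upper} builds the codes that limit its robustness.

\section{Definitions and Main Results}
\label{sec:define}

All codes are linear over a finite field $\Sigma$. We write $[m]=\{1,\ldots,m\}$, and $\overline S=[m]\setminus S$ for $S\subseteq[m]$. The relative Hamming distance between two words, or from a word to a code, is denoted $\dist$.

\paragraph{Tensor Products and Flats}
Let $C_a\subseteq\Sigma^{I_a}$ be a code for each $a\in[m]$. An {\em $S$-flat} of $I_1\times\cdots\times I_m$ is a set obtained by fixing the coordinates outside $S$. The $\{a\}$-flats are the {\em lines in direction $a$}. A word is {\em $S$-valid} if, for every $a\in S$, all its lines in direction $a$ belong to $C_a$. We use the following standard facts (cf.\ \cite[Propositions~2.5 and~3.1]{BS}).

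\begin{proposition}
\label{prop:basic}
Suppose that $C_a$ has relative distance at least $\delta_a$ for each $a$.
\begin{enumerate}
\item The code $C_1\otimes\cdots\otimes C_m$ consists of the $[m]$-valid words. Its relative distance is at least $\prod_a\delta_a$.
\item Let $G_a\subseteq I_a$. A word on $\prod_aG_a$ whose lines lie in the punctured codes $C_a|_{G_a}$ extends to a codeword of $C_1\otimes\cdots\otimes C_m$. The extension is unique if each $G_a$ omits less than a $\delta_a$ fraction of $I_a$.
\end{enumerate}
\end{proposition}

Let $C^m$ be the product of $m$ copies of $C$. For $2\le k<m$ we consider the following tester, named as in \cite{Kal}.

\begin{quote}
{\bf $k$-Flat Tester:} Choose a uniformly random set $S\subseteq[m]$ of size $k$ and a uniformly random $S$-flat $F$. Accept the word $r$ if $r|_F\in C^k$.
\end{quote}

The case $k=m-1$ is the tester of \cite{BS}, and the case $k=2$ is the plane test.

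\begin{definition}[Robustness]
Let $\rho(r)=\Exp_F[\dist(r|_F,C^k)]$. The tester is {\em $\alpha$-robust} for $C^m$ if $\rho(r)\ge\alpha\cdot\dist(r,C^m)$ for all $r$. We denote by $\alpha(m,k,\delta)$ the largest $\alpha$ for which this holds for all codes $C$ of relative distance at least $\delta$, of any length and over any finite field.
\end{definition}

\paragraph{Bounds on the Robustness}
The first theorem applies to all codes and all dimensions.

\begin{theorem}
\label{thm:lower}
Let $2\le k<m$, $h=\lfloor k/2\rfloor$ and $0<\delta\le1$. Then
$$\alpha(m,k,\delta)\ \ge\ 2^{-12}\cdot\delta^{m-h}\cdot\max\Big\{\frac km,\ 1-\delta^h\Big\}^2 .$$
\end{theorem}

The proof is in Section~\ref{sec:lower}. The second theorem, proved in Section~\ref{sec:upper}, shows that neither the exponent of $\delta$ nor the exponent of $k/m$ can be improved.

\begin{theorem}
\label{thm:upper}
Let $2\le k<m$, $h=\lfloor k/2\rfloor$ and $0<\delta<1$. Then
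$$\alpha(m,k,\delta)\ \le\ \min\left\{\frac{k(k-1)}{m(m-1)},\ \ \binom kh\delta^{m-h},\ \ \Big(\frac{2\sqrt\delta}{1+\sqrt\delta}\Big)^m\right\}.$$
\end{theorem}

The third term is at most $\delta^{m/4}$, since $1+\sqrt\delta\ge2\delta^{1/4}$. Comparing the theorems gives the following.

\begin{corollary}
Let $2\le k<m$ and $0<\delta<1$, and fix a constant $c>0$.
\begin{enumerate}
\item If $\delta\le1-c$, then $\alpha(m,k,\delta)=\Theta(\delta^{m-\lfloor k/2\rfloor})$, with constants depending only on $c$ and $k$. For planes,
$$2^{-12}(1-\delta)^2\,\delta^{m-1}\le\alpha(m,2,\delta)\le2\,\delta^{m-1}.$$
\item If $\delta^m\ge c$, then $\alpha(m,k,\delta)=\Theta(k^2/m^2)$, with constants depending only on $c$.
\item On any family of triples $(m,k,\delta)$, the quantity $\alpha(m,k,\delta)$ is bounded away from zero if and only if $k/m$ and $\delta^m$ both are.
\end{enumerate}
\end{corollary}

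Some cases remain open. In general the two theorems differ by a factor of at most $O(2^k/(1-\delta)^2)$. They do not determine the order of $\alpha$ when $1/m\ll1-\delta\ll1$, or its exponential rate when $\delta$ is fixed and $k$ is proportional to $m$. Also, the codes behind Theorem~\ref{thm:upper} are very long, have low rate, and use large fields.

\section{Testing Tensor Product Codes with Flats}
\label{sec:lower}

We will prove Theorem~\ref{thm:lower} by grouping the $m$ directions into blocks and analyzing the plane test on the blocks. So we work with $t\ge2$ possibly different codes $C_1,\ldots,C_t$, of relative distances at least $\delta_1,\ldots,\delta_t\in(0,1]$. Put $\delta_S=\prod_{a\in S}\delta_a$ and $\Delta=\delta_{[t]}$.

Fix a word $r$. For $S\subseteq[t]$, let $f_S$ be an $S$-valid word closest to $r$. Thus $f_S$ is a closest codeword to $r$ on each $S$-flat $F$. Let
$$\epsilon(F)=\dist(r|_F,f_S|_F),\qquad \epsilon_S=\dist(r,f_S),\qquad \Phi_S=\sum_{a,b\in S,\ a<b}\epsilon_{ab},\qquad\Phi=\Phi_{[t]},$$
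where we drop braces in subscripts. Since $\epsilon_S$ is monotone in $S$, we have
\begin{equation}
\label{eq:lines}
(t-1)\sum_a\epsilon_a=\sum_{a<b}(\epsilon_a+\epsilon_b)\le2\Phi .
\end{equation}

The proof has two stages. We first treat words for which $\Phi$ is small compared with the distance $\Delta$ of the product. We then apply this case inside flats of growing dimension to treat all words.

\subsection{Words with Few Errors}

The first lemma turns a rough bound on the distance to the code into a sharp one. Steps of this kind appear in \cite{FHS,BS}. The version here makes no assumption on the $\delta_a$.

\begin{lemma}
\label{lem:sharpen}
If $c\in C_1\otimes\cdots\otimes C_t$ and $w=\dist(r,c)\le\Delta/2$, then $w\le2\sum_a\epsilon_a$.
\end{lemma}

\begin{proof}
Let $X$ be the support of $r-c$, and let $p_S(x)$ be the density of $X$ in the $S$-flat through $x$. Writing $z_+=\max\{z,0\}$, put
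$$Q_S=\Exp_x\big[1_X(x)\,(1-p_S(x)/\delta_S)_+\big].$$
If $X$ has density $p\le\delta_a$ on a line in direction $a$, then on that line $r$ is at distance at least $\min\{p,\delta_a-p\}\ge p(1-p/\delta_a)$ from $C_a$. Hence $Q_a\le\epsilon_a$.

We claim that $Q_{S\cup T}\le Q_S+Q_T$ for disjoint $S$ and $T$. It suffices to check this inside one $(S\cup T)$-flat, in which $X$ has density $z$, say. There $p_S$ and $p_T$ are independent random variables of mean $z$, so $\Exp[1_X\,p_S\,p_T]\le z^2$. Also $(1-p)_++(1-q)_+\ge1-pq$ for all $p,q\ge0$. So on this flat $Q_S+Q_T\ge z-z^2/\delta_{S\cup T}$. As $Q_S+Q_T\ge0$, the claim follows.

Therefore $w/2\le w(1-w/\Delta)=Q_{[t]}\le\sum_aQ_a\le\sum_a\epsilon_a$.
\end{proof}

The next lemma is proved by induction on the dimension. As in the analysis of Reed--Muller testing in \cite{BKSSZ}, we glue decoded hyperplanes to get a rough bound and then sharpen it, so that the constants do not deteriorate. The consistency step is a variant of the arguments in \cite{RS,BS,Vid}.

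\begin{lemma}
\label{lem:few}
If $\Phi<\Delta/16$, then $\epsilon_{[t]}\le2\sum_a\epsilon_a\le4\Phi$.
\end{lemma}

\begin{proof}
The second inequality follows from (\ref{eq:lines}). For $t=2$ we have $\epsilon_{[t]}=\Phi$, and the first inequality follows from Lemma~\ref{lem:sharpen}. Let $t\ge3$. We may assume $\Phi>0$, since otherwise $r$ is a codeword.

\paragraph{Good hyperplanes.}
An {\em $a$-hyperplane} is a flat $H$ obtained by fixing only coordinate $a$. For such an $H$ put
$$\Phi(H)=\sum_{b<c,\ \ b,c\ne a}\dist(r|_H,f_{bc}|_H),\qquad\Psi(H)=\sum_{b\ne a}\dist(r|_H,f_{ab}|_H).$$
Call $H$ {\em good} if $4\Phi(H)+\Psi(H)<\Delta/(4\delta_a)$. Let $\Psi_a=\sum_{b\ne a}\epsilon_{ab}$, so that $\sum_a\Psi_a=2\Phi$. The average of $4\Phi(H)+\Psi(H)$ over the $a$-hyperplanes is $4\Phi-3\Psi_a$. By Markov's inequality, the fraction $\gamma_a$ of them that are not good satisfies
$$\gamma_a\le\delta_a\cdot\frac{16\Phi}{\Delta}\Big(1-\frac{3\Psi_a}{4\Phi}\Big)<\delta_a\,e^{-3\Psi_a/(4\Phi)}.$$
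In particular $\gamma_a<\delta_a$ and $\prod_a\gamma_a\le e^{-3/2}\Delta<\Delta/4$.

If $H$ is a good $a$-hyperplane, then the induction hypothesis applies to $r|_H$. It gives a codeword $c_H$ on $H$ with
\begin{equation}
\label{eq:cH}
\dist(r|_H,c_H)\le2\sum_{b\ne a}\dist(r|_H,f_b|_H)\le4\Phi(H).
\end{equation}
Consequently $\dist(c_H,f_{ab}|_H)<\Delta/(4\delta_a)$ for every $b\ne a$.

\paragraph{Consistency.}
Let $H$ be a good $a$-hyperplane and $H'$ a good $b$-hyperplane, with $a\ne b$. Suppose that $c_H$ and $c_{H'}$ differ on $H\cap H'$. Then they differ on at least a $\Delta/(\delta_a\delta_b)$ fraction of it. By symmetry we may assume that $f_{ab}$ differs from $c_H$ at half or more of these points. The lines in direction $b$ through these points are disjoint and lie in $H$. On each of them, $f_{ab}$ and $c_H$ are distinct codewords of $C_b$. Hence $\dist(c_H,f_{ab}|_H)\ge\Delta/(2\delta_a)$, a contradiction.

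\paragraph{Gluing.}
Let $G_a$ be the set of values of coordinate $a$ that give good hyperplanes. By consistency, the $c_H$ define a single word on $\prod_aG_a$, and each of its lines lies in a good hyperplane. By Proposition~\ref{prop:basic} this word extends to a codeword $c$. Since $\gamma_b<\delta_b$ for all $b$, uniqueness of extensions gives $c|_H=c_H$ for every good $H$.

A $\prod_a\gamma_a$ fraction of the points lie in no good hyperplane. We count the errors at the other points using the first inequality of (\ref{eq:cH}), and then apply (\ref{eq:lines}):
$$\dist(r,c)\le\prod_a\gamma_a+2(t-1)\sum_b\epsilon_b\le\frac\Delta4+4\Phi\le\frac\Delta2 .$$
Lemma~\ref{lem:sharpen} completes the induction.
\end{proof}

We will use the lemma through the quantity $\theta_S=\Exp_F[\min\{1,\epsilon(F)/\delta_S\}]$, where $F$ is a random $S$-flat. Applying the lemma to each $r|_F$ gives
\begin{equation}
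\label{eq:theta}
\epsilon_S\le\theta_S\le16\,\Phi_S/\delta_S\qquad\mbox{whenever }|S|\ge2 .
\end{equation}
(On a flat that fails the hypothesis of the lemma, the right side is at least one.)

\subsection{Covering the Disagreements}

For a general word we measure how many flats are needed to cover the set where two decodings disagree. We allow fractional covers, because these can be averaged with no loss.

\begin{definition}[Cover]
For $A,B\subseteq[t]$, an {\em $(A,B)$-cover} is a pair of nonnegative functions $\phi,\psi$ on the points such that $\phi$ is constant on $A$-flats, $\psi$ is constant on $B$-flats, and $\phi(x)+\psi(x)\ge1$ whenever $f_A(x)\ne f_B(x)$. Let $\nu(A,B)$ be the minimum of $\Exp[\phi+\psi]$ over all such covers.
\end{definition}

\begin{lemma}
\label{lem:cover}
The following bounds hold.
\begin{enumerate}
\item $\nu(\{1\},\{2\})\le2\epsilon_{12}(1/\delta_1+1/\delta_2)$.
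\item If $A\subseteq A'$ and $B\subseteq B'$, then $\nu(A,B)\le\nu(A',B')+2\theta_{A'}+2\theta_{B'}$.
\item If $R$ is disjoint from $A\cup B$, then $\nu(A\cup R,B\cup R)\le\nu(A,B)/\delta_R+2\theta_{A\cup R}+2\theta_{B\cup R}$.
\item If $A,B$ partition $[t]$, then $\epsilon_{[t]}\le\epsilon_A+\nu(A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A\subseteq A'$, let $\chi_{A,A'}$ be the indicator of the union of the $A$-flats on which $f_A$ and $f_{A'}$ are not identical. Both words are $A$-valid, and $f_A$ is at least as close to $r$ as $f_{A'}$ on every $A$-flat. So every $A'$-flat $F$ satisfies
\begin{equation}
\label{eq:chi}
\Exp_{x\in F}[\chi_{A,A'}(x)]\le2\epsilon(F)/\delta_A .
\end{equation}
In particular $\Exp[\chi_{A,A'}]\le2\theta_{A'}$.

For Part 1, use the cover $(\chi_{\{1\},\{1,2\}},\,\chi_{\{2\},\{1,2\}})$ and apply (\ref{eq:chi}). For Part 2, note that if $(\phi,\psi)$ is an $(A',B')$-cover, then $(\phi+\chi_{A,A'},\,\psi+\chi_{B,B'})$ is an $(A,B)$-cover.

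For Part 3, let $(\phi,\psi)$ be an $(A,B)$-cover, and let $\mathcal E$ be the operator that averages a function over $R$-flats. Put
$$\phi'=\mathcal E\phi/\delta_R+\min\{1,\ \mathcal E\chi_{A,A\cup R}/\delta_R\},$$
and define $\psi'$ in the same way from $\psi$ and $B$. The function $\phi'$ is constant on $(A\cup R)$-flats, and (\ref{eq:chi}) gives $\Exp[\phi']\le\Exp[\phi]/\delta_R+2\theta_{A\cup R}$. The analogous statements hold for $\psi'$. Suppose that $f_{A\cup R}(x)\ne f_{B\cup R}(x)$. Both words are $R$-valid, so they differ on at least a $\delta_R$ fraction of the $R$-flat through $x$. At each point where they differ, $\phi+\psi+\chi_{A,A\cup R}+\chi_{B,B\cup R}\ge1$. Averaging over the $R$-flat gives $\phi'(x)+\psi'(x)\ge1$.

For Part 4, take an optimal cover and a uniformly random $\xi\in(0,1)$. Let
$$G=\{x:\ \phi(x)<\xi\mbox{ and }\psi(x)\le1-\xi\}.$$
The expected density of the complement of $G$ is at most $\nu(A,B)$. Fix a $\xi$ for which the density is at most this. On $G$ we have $\phi+\psi<1$, so $f_A=f_B$ there. Moreover $G$ is the product of a set of $A$-coordinates and a set of $B$-coordinates. Apply Proposition~\ref{prop:basic} to the two codes $\bigotimes_{a\in A}C_a$ and $\bigotimes_{b\in B}C_b$. It gives a codeword that equals $f_A$ on $G$.
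\end{proof}

The theorem now follows by repeatedly doubling the number of directions in use.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Order the $m$ directions at random and cut them into $t=\lceil m/h\rceil\ge3$ consecutive blocks, all but possibly the last of size $h$. Let $C_a$ be the tensor power of $C$ on block $a$. Put $\beta=\delta^h$. We may take $\delta_1=\cdots=\delta_{t-1}=\beta$ and $\Delta=\delta^m$. The union of two blocks is a uniformly random set of at most $k$ directions. So, over the random order, $\Exp[\epsilon_{ab}]\le\rho(r)$ for all $a\ne b$.

Let $A_j$ and $B_j$ be the sets of odd and even elements of $[j]$, and put $\nu_j=\delta_{[j]}\,\nu(A_j,B_j)$. Part 1 of Lemma~\ref{lem:cover} gives $\nu_2\le4\beta\epsilon_{12}$. Now let $j$ be a power of two with $2\le j<t$, and put $j'=\min\{2j,t\}$ and $R=[j']\setminus[j]$. By (\ref{eq:theta}),
$$\delta_{[j']}\,\theta_{A_j\cup R}\le16\,\delta_{B_j}\Phi_{[j']}=16\,\beta^{j/2}\Phi_{[j']},$$
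and the same bound holds for $B_j\cup R$. Parts 3 and 2 therefore give
$$\nu_{j'}\le\nu_j+128\,\beta^{j/2}\Phi_{[j']}.$$
In the last step, where $j'=t$, we also have $\Delta\,\epsilon_{A_t}\le\Delta\,\theta_{A_j\cup R}\le16\beta^{j/2}\Phi_{[t]}$. By Part 4,
$$\delta^m\cdot\dist(r,C^m)\le4\beta\epsilon_{12}+144\sum_j\beta^{j/2}\Phi_{[j']}.$$
Write $j=2i$ and take expectations. Since $\Exp[\Phi_{[j']}]\le8i^2\rho(r)$, we obtain
$$\delta^m\cdot\dist(r,C^m)\le1156\,\sigma\beta\,\rho(r),\qquad\mbox{where}\quad\sigma=\sum_{i=1,2,4,\ldots;\ 2i<t}i^2\beta^{i-1}\ \ge\ 1 .$$

We bound $\sigma$ in two ways. First, each $i$ in the sum has $2i\le m/h\le3m/k$. Hence $\sigma\le\frac43\big(\frac{3m}{2k}\big)^2=3m^2/k^2$. Second, $i^2\beta^{i-1}\le\frac83\sum_{i/2<l\le i}l\beta^{l-1}$. Hence $\sigma\le3/(1-\beta)^2$ if $\beta<1$. As $3\cdot1156<2^{12}$, the theorem follows.
\end{proof}

\section{Codes with Small Robustness}
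\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. Its first bound comes from a word that is faulty in a single pair of directions. The other two come from a construction in two stages. We first ignore the distance of the code, and assign codewords to hyperplanes so that almost all pairs of them are consistent but no global codeword explains them. We then add a $\delta$ fraction of new coordinates that give the code its distance. The tester will see almost no errors unless all the coordinates it fixes, and at least half of the others, are new.

\subsection{Codes with Windows}

It is convenient to let one coordinate display many symbols. A {\em windowed code} is a code $C\subseteq\Sigma^I$ together with a random nonempty set $W\subseteq I$, its {\em window}. The window is a function of an {\em outcome} drawn from a finite probability space with rational probabilities. The {\em distance} of the windowed code is the minimum of $\Pr[c|_W\ne0]$ over nonzero $c\in C$.

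Draw $m$ independent outcomes, one per direction, and let $\W=W_1\times\cdots\times W_m$. A {\em table} $r$ assigns to each tuple of outcomes a word on $\W$. It {\em matches} a word $f\in\Sigma^{I^m}$ at that tuple if the assigned word is $f|_{\W}$.

\begin{definition}
A {\em $(\delta_0,\kappa,\epsilon)$-example} is a windowed code $C$ of distance at least $\delta_0$, with a table $r$ that has the following two properties.
\begin{enumerate}
\item For each $c\in C^m$, the table fails to match $c$ with probability at least $\kappa$.
\item To each $k$-set $S$ and each choice of the outcomes outside $S$ one can assign an $S$-valid word, so that the table fails to match the assigned word with probability at most $\epsilon$. This probability is over a uniform $S$ and all $m$ outcomes.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:convert}
Let $\kappa>0$. If $(\delta_0,\kappa,\epsilon)$-examples exist over all sufficiently large finite fields, then $\alpha(m,k,\delta)\le\epsilon/\kappa$ for every $\delta<\delta_0$.
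\end{lemma}

\begin{proof}
Let $q=|\Sigma|$. By repeating outcomes we may assume that they are equally likely. Define an ordinary code $\hat C$ whose coordinates are the pairs consisting of an outcome and a vector $\zeta\in\Sigma^I$. It encodes $c\in C$ by the symbols $\sum_{x\in W}\zeta(x)c(x)$. Its relative distance is at least $\delta_0(1-1/q)$. Define a word $\hat r$ on $m$-tuples of coordinates by $\sum_{x\in\W}r(x)\prod_a\zeta_a(x_a)$, where $r(x)$ is the entry that the table assigns.

The same formula maps $C^m$ onto $\hat C^m$, and it maps $S$-valid words to $S$-valid words. Hence $\rho(\hat r)\le\epsilon$. A nonzero multilinear form in $\zeta_1,\ldots,\zeta_m$ vanishes with probability at most $m/q$, so $\dist(\hat r,\hat C^m)\ge\kappa(1-m/q)$. Now let $q\to\infty$.
\end{proof}

All numerical parameters below are independent of $\Sigma$, which is only assumed to be large. The letter $\eta$ denotes a small positive rational.

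The constructions share the following objects, which depend on integers $D<N$ and a rational probability $\tau$. Let $\Lambda\subseteq\Sigma$ be a set of $N$ {\em labels}. Let $M=\{\mu_0,\ldots,\mu_D\}$ be a set of $D+1$ further symbols, and put $A=M\cup\Lambda$. For $u\in\Lambda$ define two vectors in $\Sigma^A$. The vector $v(u)$ has entry $u^i$ at $\mu_i$ and is zero on $\Lambda$. The vector $e(u)$ is the unit vector at the label $u$. Any $D+1$ of the vectors $v(u)$ form a basis of $\Sigma^M\subseteq\Sigma^A$. Let $\pi:\Sigma^A\to\Sigma^M$ be the linear map that fixes $\Sigma^M$ and satisfies
$$\pi\,e(u)=v(u).$$
Finally, $\Gamma$ denotes a random subset of $\Lambda$ that contains each label independently with probability $\tau$. Our windows will display the entries in $M\cup\Gamma$. Thus subtracting $e(u)$ moves $v(u)$ into $\ker\pi$, and a window rarely shows the change.

\subsection{One Faulty Pair of Directions}

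The following example rests on Valiant's discovery \cite{Val} that the line test for a product of two codes need not be robust. See \cite{CR,GM} for refinements. We give a direct construction with the parameters we need.

\begin{lemma}
\label{lem:pair}
For every $\delta<1$ we have $\alpha(m,k,\delta)\le\frac{k(k-1)}{m(m-1)}$.
\end{lemma}

\begin{proof}
Take $\tau=\eta$, then $D$ with $(1-\eta)^D\le\eta$, and then $N\ge mD/\eta$. Let $I=\Lambda\times A$. Let $C$ consist of the words $w(u,s)$ that are polynomials of degree at most $D$ in $u$ and satisfy $w(u,\cdot)\in\ker\pi$ for all $u$. The window is $\{u\}\times(M\cup\Gamma)$, with $u$ uniform and independent of $\Gamma$. A nonzero vector in $\ker\pi$ has a nonzero entry in $M$, or more than $D$ nonzero entries in $\Lambda$. So the distance is at least $1-2\eta$.

Fix a label $u_0$ and let $z=v(u_0)-e(u_0)$. Then $z\in\ker\pi$ and $z[\mu_0]=1$. For $u\in\Lambda^m$ and $s\in A^m$ put
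$$f(u,s)=v(u_1)[s_2]\prod_{j\ne2}z[s_j],\qquad \tilde f(u,s)=\big(v(u_1)-e(u_1)\big)[s_2]\prod_{j\ne2}z[s_j].$$
The table is $f|_{\W}$. The word $f$ is $\overline{\{2\}}$-valid. The word $\tilde f$ is $\overline{\{1\}}$-valid, and the table matches it unless $u_1\in\Gamma_2$. So we may take $\epsilon=\eta+\Pr[\{1,2\}\subseteq S]$.

Let $c\in C^m$. Let $g(u)\in\Sigma^A$ be the vector $s_2\mapsto(f-c)(u,s)$, where $s_j=\mu_0$ for $j\ne2$. Its entries are polynomials in $u$ of total degree at most $mD$, and $\pi g(u)=v(u_1)$. The vectors $v(u_1)$ span a space of dimension $D+1$, so at least $D+1$ entries of $g$ are nonzero polynomials. One of these entries lies in $M\cup\Gamma_2$ except with probability $\eta$. By the Schwartz--Zippel lemma, it is nonzero at $u$ except with probability $\eta$. So we may take $\kappa=1-2\eta$. Apply Lemma~\ref{lem:convert} and let $\eta\to0$.
\end{proof}

\subsection{Repairing Flats}

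For a windowed code $C$ and a word $f\in\Sigma^{I^m}$, let
$$\agr(f)=\max_{c\in C^m}\Pr[f|_{\W}=c|_{\W}].$$
We now enlarge a windowed code so that every proper flat of a word can be made into a codeword by changes that windows rarely show. The enlargement barely increases the agreement of the whole word with the code.

Given $(I,C,W)$ and $\eta$, choose
$$\tau=\eta/m^2,\qquad b=\lceil\tau^{-m^2}\ln(2/\eta)\rceil,\qquad D=m^2b\,|I|^m,\qquad N=\lceil2m^2D/\eta\rceil .$$
The {\em $\eta$-enlargement} has index set $I'=I\times\Lambda\times A^m$. A word $w(x,u,s)$ on $I'$ belongs to its code $C'$ if
\begin{itemize}
\item for each $x$ and $s$, it is a polynomial of degree at most $mD$ in $u$, and
\item after $\pi^{\otimes m}$ is applied to the index $s$, every line along the index $x$ lies in $C$.
\end{itemize}
The window is $W'=W\times\{u\}\times(M\cup\Gamma)^m$, where $u$ is uniform and $W,u,\Gamma$ are independent.

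We write points of $(I')^m$ as $(x,u,s)$, with $x\in I^m$, $u\in\Lambda^m$ and $s=(s_1,\ldots,s_m)\in(A^m)^m$. For $K\subseteq[m]$, let $y_K(u)\in\Sigma^{A^m}$ be the tensor product whose $a$th factor is $e(u_a)$ for $a\in K$ and $v(u_a)$ for $a\notin K$. Then $\pi^{\otimes m}y_K(u)=y_\emptyset(u)$.

Fix a linear projection $P$ of $\Sigma^I$ with kernel $C$. For $J\subseteq[m]$, let $P_J$ act on $\Sigma^{I^m}$ by applying $P$ in each direction of $J$. For $f\in\Sigma^{I^m}$ define its {\em lift} $Lf$ and its {\em repaired lifts} $L_Kf$ by
\begin{align}
Lf(x,u,s)&=f(x)\prod_{j\in[m]}y_\emptyset(u)[s_j],\nonumber\\
L_Kf(x,u,s)&=\sum_{J\subseteq\overline K}(-1)^{|J|}(P_Jf)(x)\prod_{j\in J}y_K(u)[s_j]\prod_{j\notin J}y_\emptyset(u)[s_j].\label{eq:repair}
\end{align}
The term $J=\emptyset$ of (\ref{eq:repair}) is $Lf$. Any other term vanishes unless $u_a$ is an entry of $s_j$ for all $a\in K$ and $j\in J$.

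\begin{lemma}
\label{lem:enlarge}
Let $f\in\Sigma^{I^m}$.
\begin{enumerate}
\item If $f$ is a codeword on the $S$-flat through $x$, then $Lf$ is a codeword on the $S$-flat through any point $(x,u,s)$.
\item $L_Kf$ is $\overline K$-valid.
\item $\agr(Lf)\le\agr(f)+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the definitions. For Part 2, let $j\notin K$. Each term of (\ref{eq:repair}) has degree at most $mD$ in $u_j$. For fixed $u$, the map $L_K$ is a tensor product of $m$ linear maps, and the one in direction $j$ is
$$w\mapsto w\otimes y_\emptyset(u)-Pw\otimes y_K(u).$$
Applying $\pi^{\otimes m}$ to the index $s_j$ turns the image into $(w-Pw)\otimes y_\emptyset(u)$, and $w-Pw\in C$.

For Part 3, let $c'\in(C')^m$ and $g=c'-Lf$. Each $g(x,\cdot,s)$ is a polynomial of total degree at most $m^2D$. Let $Z_x$ be the set of $s$ for which this polynomial is nonzero. Call $x\in I^m$ {\em light} if there is a set $B_x$ of at most $m^2b$ labels such that every $s\in Z_x$ has one of its $m^2$ entries in $B_x$.

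\paragraph{Points that are not light.}
Call $s$ {\em visible} if $s_j\in(M\cup\Gamma_j)^m$ for all $j$. Suppose that $x$ is not light. If some $s\in Z_x$ contains no label, then it is always visible. Otherwise take a maximal family in $Z_x$ whose members have pairwise disjoint sets of labels. The labels of this family meet every $s\in Z_x$, so the family has more than $b$ members. They are visible independently, each with probability at least $\tau^{m^2}$. In both cases some $s\in Z_x$ is visible, except with probability $\eta/2$. For that $s$ we have $g(x,u,s)\ne0$, except with probability $m^2D/N\le\eta/2$ over $u$. Therefore
$$\Pr[g|_{\W'}=0]\le\eta+\Pr[\mbox{all points of $\W$ are light}].$$

\paragraph{Light points.}
It remains to find $c\in C^m$ that equals $f$ at all light points. The union $B$ of their sets $B_x$ has size at most $D$. Choose $u^*\in\Lambda\setminus B$ and a polynomial $p$ of degree at most $D$ that vanishes on $B$ and has $p(u^*)=1$. Let $\lambda:\Sigma^A\to\Sigma$ be the map $\pi$ followed by the inner product with the coefficient vector of $p$. Then $\lambda(v(u))=\lambda(e(u))=p(u)$ for every label $u$.

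Given a word on $(I')^m$, set all $u_a$ equal to $u^*$ and apply $\lambda^{\otimes m^2}$ to the index $s$. This linear operation yields a word on $I^m$. It sends $Lf$ to $f$. It sends $c'$ to some $c\in C^m$, because $\lambda$ factors through $\pi$. It sends $g$ to a word that vanishes at every light point, because $\lambda(e(u))=0$ for $u\in B$. Hence $c=f$ at all light points.
\end{proof}

\subsection{Consistent Hyperplanes with No Global Codeword}

A {\em conflict rule} specifies, for each unordered pair of distinct directions $i,j$ and each point $x\in I^m$, whether $i$ and $j$ {\em conflict at $x$}. For given $i$ and $j$, the answer may depend only on $x_i$ and $x_j$.

\begin{lemma}
\label{lem:ensemble}
For every $\eta$ there are a windowed code, a conflict rule, and words $f_1,\ldots,f_m$ such that:
\begin{enumerate}
\item $f_i$ is $\overline{\{i\}}$-valid.
\item $f_i(x)=f_j(x)$ unless $i$ and $j$ conflict at $x$.
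\item With probability at least $1-\eta$, there is no conflict at any point of $\W$.
\item $\agr(f_1)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a nonempty set $K\subseteq[m]$ {\em linked at $x$} if the pairs in $K$ that do not conflict at $x$ form a connected graph on $K$. This depends only on the coordinates of $x$ in $K$. If Property 2 holds and $K$ is linked at $x$, then the words $f_i$ with $i\in K$ coincide on the whole $\overline K$-flat through $x$. Call $K$ {\em settled} if this common restriction is a codeword whenever $K$ is linked at $x$. A singleton is always linked, so Property 1 says that all singletons are settled.

Start with $|I|=1$, $W=I$, $C=\{0\}$, no conflicts, and $f_i=1$ for all $i$. Then Property 2 holds, $\agr(f_1)=0$, and $[m]$ is trivially settled. We settle the other nonempty sets one at a time, in order of decreasing size, while keeping Property 2.

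\paragraph{The step for $K$.}
Pass to the $\eta_0$-enlargement, where $\eta_0=4^{-m}\eta$. Declare that $i$ and $j$ conflict at $(x,u,s)$ if they conflict at $x$, or $u_i$ is an entry of $s_j$, or $u_j$ is an entry of $s_i$. Put
$$f_i'(x,u,s)=\begin{cases}L_Kf_i(x,u,s)&\mbox{if $i\in K$ and $K$ is linked at $x$,}\\ Lf_i(x,u,s)&\mbox{otherwise.}\end{cases}$$

We claim that wherever $f_i'\ne Lf_i$, every direction in $K$ conflicts with every direction outside $K$. At such a point, $i\in K$, the set $K$ is linked at $x$, and some term of (\ref{eq:repair}) with $J\ne\emptyset$ is nonzero. Each $j\in J$ conflicts with each $a\in K$, since $u_a$ is an entry of $s_j$. Suppose that some $j\notin K\cup J$ fails to conflict at $x$ with some member of $K$. Then $K\cup\{j\}$ is linked at $x$, and this set is already settled. So $f_i$ is a codeword on the $\overline{K\cup\{j\}}$-flat through $x$. This gives $(P_Jf_i)(x)=0$, a contradiction. The claim follows.

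\paragraph{Property 2 is kept.}
Suppose that $i$ and $j$ do not conflict at $(x,u,s)$. Then $f_i(x)=f_j(x)$, so $Lf_i=Lf_j$ at this point. By the claim, $f_i'$ and $f_j'$ equal these lifts here, unless $i,j\in K$ and $K$ is linked at $x$. In that case $f_i=f_j$ on the $\overline K$-flat through $x$, and so $L_Kf_i=L_Kf_j$ at $(x,u,s)$.

\paragraph{Settled sets.}
A set that is linked at $(x,u,s)$ is also linked at $x$. So $K$ is now settled, by Part 2 of Lemma~\ref{lem:enlarge}. A set $K'$ treated earlier contains some $i\notin K$. For this $i$ we have $f_i'=Lf_i$, so $K'$ stays settled by Part 1 of that lemma.

\paragraph{The probabilities.}
Each step raises the probability of a conflict in $\W$ by at most $m^2\tau=\eta_0$. After step number $l$ this probability is therefore at most $l\eta_0$. By the claim, $f_1'=Lf_1$ on $\W'$ when $\W'$ contains no conflict. So step $l$ raises $\agr(f_1)$ by at most $(l+1)\eta_0$, by Part 3 of Lemma~\ref{lem:enlarge}. There are fewer than $2^m$ steps, and Properties 3 and 4 follow.
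\end{proof}

\subsection{Restoring the Distance}

Let $Y_j$ denote a binomial random variable with $j$ trials and success probability $1-\delta$.

\begin{lemma}
\label{lem:levels}
For $0<\delta<1$ and every integer $\ell$ with $0\le\ell\le m$,
$$\alpha(m,k,\delta)\le\frac{\delta^{m-k}\,\Pr[2Y_k\le\min\{k,\ell\}]}{\Pr[Y_m\le\ell]} .$$
\end{lemma}

\begin{proof}
Take $(I,C,W)$ and $f_1,\ldots,f_m$ from Lemma~\ref{lem:ensemble}, and let $(I',C',W')$ be the $\eta$-enlargement. Fix a rational $\delta'\in(\delta,1)$.

\paragraph{The code.}
We use the code $C'\otimes\Sigma^2$ on the index set $I'\times\{0,1\}$. An outcome consists of an outcome $(W,u,\Gamma)$ of the enlargement and an independent flag. The flag is {\em wide} with probability $\delta'$ and {\em narrow} otherwise. The window is
$$W'\times\{1\}\quad\mbox{if narrow},\qquad\qquad(I\times\{u\}\times A^m)\times\{0,1\}\quad\mbox{if wide}.$$
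A nonzero codeword vanishes on a wide window with probability at most $mD/N\le\eta$. So the distance is at least $\delta'(1-\eta)$.

\paragraph{The table.}
A word on $(I'\times\{0,1\})^m$ consists of $2^m$ words on $(I')^m$, which we call its {\em layers}. We index a layer by the set $Q$ of directions whose bit is $1$. A word is $S$-valid exactly when all its layers are. Let $T$ be the set of narrow directions. The windows meet layer $Q$ exactly when $T\subseteq Q$. In such a layer the table displays $Lf_{\min T}$ if $|Q|=\ell$, and zero otherwise. Here $\min\emptyset=1$.

Call the outcomes {\em clean} if $\W=W_1\times\cdots\times W_m\subseteq I^m$ contains no conflict and $u_a\notin\Gamma_j$ for all $a\ne j$. This event has probability at least $1-2\eta$ and is independent of $T$.

\paragraph{The table is far from the code.}
Condition on a set $T$ with $|T|\le\ell$, and choose $Q\supseteq T$ of size $\ell$. The part of layer $Q$ displayed by the windows contains $\W'$. For clean outcomes the table equals $Lf_1$ there. As $\agr(Lf_1)\le2\eta$, the table matches any given codeword with conditional probability at most $4\eta$. So we may take
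$$\kappa=(1-4\eta)\Pr[|T|\le\ell].$$

\paragraph{Flats with a narrow fixed direction.}
Fix a $k$-set $S$ and the outcomes outside $S$. We must choose an $S$-valid word. We always put zero in the layers with $|Q|\ne\ell$. Suppose first that some $i\notin S$ is narrow. Then we put $Lf_i$, which is $S$-valid, in the remaining layers. For clean outcomes, no two directions of $T$ conflict at the $x$-part of a displayed point. So $f_i(x)=f_{\min T}(x)$ at all these points, and the table matches our word.

\paragraph{Flats whose fixed directions are all wide.}
Now $T\subseteq S$. For each $Q$ of size $\ell$ define $g_Q\in\Sigma^{I^m}$ as follows. Call $U\subseteq Q\cap S$ a {\em majority at $x$} if $|U|>|Q\cap S|/2$ and no two members of $U$ conflict at $x$. If $i$ belongs to a majority at $x$, put $g_Q(x)=f_i(x)$. This is well defined because any two majorities intersect. If there is no majority at $x$, put $g_Q(x)=0$. In layer $Q$ we put $L_{\overline S}\,g_Q$, which is $S$-valid by Lemma~\ref{lem:enlarge}.

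We claim that the table matches this word when the outcomes are clean and $2|T|>\min\{k,\ell\}$. Let $Q\supseteq T$ have size $\ell$. Then $T$ is a majority at every $x$ such that $x_j\in W_j$ for all $j\in T$. So $g_Q=f_{\min T}$ at all such $x$. Consider the terms of (\ref{eq:repair}) with $J\ne\emptyset$ at a displayed point.
\begin{itemize}
\item If $J$ contains some $j\in T$, then $y_{\overline S}(u)[s_j]=0$. Indeed $\overline S$ is nonempty, $s_j\in(M\cup\Gamma_j)^m$, and $u_a\notin\Gamma_j$ for $a\in\overline S$.
\item If $J$ is disjoint from $T$, then $(P_Jg_Q)(x)=(P_Jf_{\min T})(x)=0$, because $f_{\min T}$ is $J$-valid.
\end{itemize}
Only the term $J=\emptyset$ remains, and it equals $Lf_{\min T}$. This proves the claim.

Combining the two cases, we may take
$$\epsilon=2\eta+\Pr\big[T\subseteq S\mbox{ and }2|T|\le\min\{k,\ell\}\big].$$
Apply Lemma~\ref{lem:convert}, let $\eta\to0$, and then let $\delta'\to\delta$.
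\end{proof}

It remains to choose $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $\alpha=\alpha(m,k,\delta)$. The first bound is Lemma~\ref{lem:pair}. For the second, take $\ell=m$ in Lemma~\ref{lem:levels}. The event $2Y_k\le k$ requires at least $k-h$ failures, so its probability is at most $\binom kh\delta^{k-h}$.

For the third bound, note that Lemma~\ref{lem:levels} gives
$$\alpha\Pr[Y_m\le\ell]\le\delta^{m-k}\Pr[2Y_k\le\ell]\le\Pr[2Y_m\le\ell]$$
for $0\le\ell\le m$. For $\ell>m$ the same inequality follows from the case $\ell=m$. Multiply by $(1-z)z^\ell$, where $0<z<1$, and sum over $\ell\ge0$. The result is $\alpha\Exp[z^{Y_m}]\le\Exp[z^{2Y_m}]$, that is,
$$\alpha\le\Big(\frac{\delta+(1-\delta)z^2}{\delta+(1-\delta)z}\Big)^m .$$
For $z=\sqrt\delta/(1+\sqrt\delta)$ the numerator is $2\delta/(1+\sqrt\delta)$ and the denominator is $\sqrt\delta$. This is the third bound.
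\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} E.~Ben-Sasson and M.~Sudan. Robust locally testable codes and products of codes. {\em Random Structures \& Algorithms}, 28(4), 2006. arXiv:cs/0408066.
\bibitem{BKSSZ} A.~Bhattacharyya, S.~Kopparty, G.~Schoenebeck, M.~Sudan and D.~Zuckerman. Optimal testing of Reed--Muller codes. In {\em FOCS}, 2010. arXiv:0910.0641.
\bibitem{CMS} A.~Chiesa, P.~Manohar and I.~Shinkar. On axis-parallel tests for tensor product codes. {\em Theory of Computing}, 16(5):1--34, 2020.
\bibitem{CR} D.~Coppersmith and A.~Rudra. On the robust testability of product of codes. ECCC TR05-104, 2005.
\bibitem{FRW} D.~Fathollahi, N.~Ron-Zewi and M.~Wootters. Time- and space-efficient list decoding up to capacity. arXiv:2608.15937, 2026.
\bibitem{FHS} K.~Friedl, Z.~H\'ats\'agi and A.~Shen. Low-degree tests. In {\em SODA}, 1994.
\bibitem{GM} O.~Goldreich and O.~Meir. The tensor product of two good codes is not necessarily robustly testable. {\em Information Processing Letters}, 112, 2012.
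\bibitem{Kal} G.~Kalachev. High-dimensional expansion of product codes is stronger than robust and agreement testability. arXiv:2308.02889, 2023.
\bibitem{KMRS} S.~Kopparty, O.~Meir, N.~Ron-Zewi and S.~Saraf. High-rate locally correctable and locally testable codes with sub-polynomial query complexity. {\em Journal of the ACM}, 64(2), 2017.
\bibitem{RS} R.~Raz and S.~Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. In {\em STOC}, 1997.
\bibitem{Val} P.~Valiant. The tensor product of two codes is not necessarily robustly testable. In {\em APPROX-RANDOM}, 2005.
\bibitem{Vid} M.~Viderman. A combination of testability and decodability by tensor products. {\em Random Structures \& Algorithms}, 46(3), 2015. Preliminary version: arXiv:1105.5806.
\end{thebibliography}

\end{document}
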